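#  Two Indicators Suffice: Identifying Polynomial Factor Models with Any Number of Latent Factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonlinear factor analysis has lacked a general identification theory. Existing results for polynomial models require a number of indicators that grows with the number of factors, and they either reserve linear reference indicators or exclude measurement error. We show that neither restriction is needed. Let the indicators be polynomials of degree at most $d\ge2$ in $r$ normal factors, observed with additive errors of unknown distribution. The errors need not have moments and may share a correlated normal component. For every $r$ and $d$, and for all coefficients outside a proper algebraic subset, two indicators determine the polynomials up to a rotation of the factors. They also determine the error distribution. One indicator never suffices. Identification rests on finitely many mixed cumulants, in which each indicator supplies instruments for the other. We also give a consistent and asymptotically normal estimator.

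---

Factor models explain the dependence among observed indicators by latent variables. Linear versions dominate applied work, although many theories predict curvature or interactions among the factors. Polynomial factor analysis was introduced to accommodate such effects (McDonald, 1967). Mooijaart and Bentler (1986) fitted polynomial models with normal factors through higher moments, and latent interactions are now routine in structural equation modeling (Kenny & Judd, 1984; Klein & Moosbrugger, 2000).

A basic difficulty is that it has not been known when these models are identified. In the linear normal model, $p$ indicators can identify $r$ factors generically only if $(p-r)^2\ge p+r$ (Ledermann, 1937; Bekker & ten Berge, 1997). No counterpart is available for polynomial models (see the review by Yalcin & Amemiya, 2001). The usual remedy is to assume that the factors are measured linearly, or that each has a linear reference indicator (Wall & Amemiya, 2000). This assumption is hard to defend when nonlinearity is the reason for using the model.

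Related questions have been studied in other fields. Grünbaum (1975) considered whether the law of a cubic form in normal variables determines the form. Chen et al. (2023) proved identifiability for smoothed quadratic maps of a normal vector, with a number of outputs that grows polynomially in $r$. For higher degrees they require coefficient tensors of low rank. Ahuja et al. (2023) treat polynomial maps with at least as many outputs as monomials. These results concern observations without error. Hu and Schennach (2008) allow general errors, but use three measurements and injectivity conditions. Ogut and Yin (2026) obtain partial identification for one latent regressor with several nonlinear measurements.

We solve the generic identification problem for the unrestricted polynomial model with normal factors. The required number of indicators is exactly two, whatever the number of factors and the degree. To our knowledge, no earlier result identifies this model with a bounded number of indicators, or with unknown errors and no reference indicators.

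Several of our tools are classical. Mixed cumulants were used to remove measurement error by Geary (1942), and related arguments appear in Reiersøl (1950) and Kotlarski (1967). Lemma 1 is an elementary form of the fact that the characteristic variety of a distribution supported on a submanifold is its conormal bundle (see Hotta et al., 2008). Lemma 3 uses the functional equation of Levi-Civita (1913). Comparing tangent spaces to prove generic uniqueness is familiar from tensor decomposition (Chiantini & Ottaviani, 2012). The quadratic case uses the theory of symmetric determinantal representations (Dixon, 1902; Beauville, 2000).

We first define the model and its assumptions, and then state the identification results. Next, we describe an estimator and its asymptotic properties, assess robustness, and work through an example. All proofs are in the appendices.

## 1 Setting and Definitions

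Fix $r\ge1$ and $d\ge2$, and let $Z\sim N(0,I_r)$. Let $V$ be the space of real polynomials $x$ on $\mathbb R^r$ of degree at most $d$ with $\operatorname E x(Z)=0$. We write $D=\dim V$.

Orthogonal matrices act on $V$ by $x\mapsto x\circ R$. We call these maps *rotations*, reflections included. Two tuples in $V^p$ are *equivalent* if one rotation carries the first to the second. Equivalent tuples have the same law, so rotation is an unavoidable indeterminacy. A property is *generic* if it holds outside a proper algebraic subset, and hence for almost all coefficients.

We write $\kappa(x_1,\dots,x_n)$ for the joint cumulant of $x_1(Z),\dots,x_n(Z)$, and $x^{[n]}$ for $n$ copies of $x$. The mixed cumulants of a pair are
$$
\kappa_{a,b}(f,g)=\kappa\big(f^{[a]},g^{[b]}\big),\qquad a,b\ge1 .
$$

## 2 Model Formulation

The indicators are
$$
X_j=f_j(Z)+e_j,\qquad j=1,\dots,p. \tag{1}
$$
The errors $e_j$ absorb the intercepts. The unknowns are $f=(f_1,\dots,f_p)$ and the law of $e=(e_1,\dots,e_p)$. Normal factors with unknown means and correlations are covered, because an affine change of variables preserves degree.

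## 3 Assumptions

### Distributional Assumptions

**Assumption 1 (Normal Factors).** $Z\sim N(0,I_r)$, and $e$ is independent of $Z$.

**Assumption 2 (Error Structure).** There is a given connected graph on $\{1,\dots,p\}$ such that, for each edge $\{i,j\}$,
$$
(e_i,e_j)\overset d=u+(\varepsilon_i,\varepsilon_j),
$$
where $u$ is bivariate normal and $u,\varepsilon_i,\varepsilon_j$ are independent.

Independent errors satisfy Assumption 2 with $u=0$. The normal component permits, for example, any number of additional linear method factors. No moments are assumed.

### Structural Assumption

**Assumption 3 (Polynomial Measurement).** Each $f_j$ belongs to $V$.

We call $(f,e)$ *identified* if every $(f',e')$ that satisfies Assumptions 1–3 and gives the same law of $X$ has $f'$ equivalent to $f$ and $e'\overset d=e$. The competitor $f'$ need not be generic. In particular, it may use fewer factors or have a lower degree.

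## 4 Identification

### 4.1 Orthogonality Conditions

Let $\chi$ be the characteristic function of $(X_i,X_j)$ for an edge $\{i,j\}$. Near the origin, the function
$$
\log\chi(s,t)-\log\chi(s,0)-\log\chi(0,t) \tag{2}
$$
is unaffected by $\varepsilon_i$ and $\varepsilon_j$, and $u$ contributes only a multiple of $st$. Hence (2) is smooth, and its Taylor coefficients determine $\kappa_{a,b}(f_i,f_j)$ whenever $a+b\ge3$. We collect these quantities in
$$
c_M(f,g)=\big(\kappa_{a,b}(f,g):a,b\ge1,\ 3\le a+b\le M\big).
$$

**Theorem 1.** *For every $r\ge1$ and $d\ge2$ there is an integer $M$ with the following property. For generic $(f,g)\in V^2$, every $(f',g')\in V^2$ with $c_M(f',g')=c_M(f,g)$ is equivalent to $(f,g)$.*

**Theorem 2.** *Let $r\ge1$ and $d\ge2$, and let Assumptions 1–3 hold. If $p\ge2$, then $(f,e)$ is identified for generic $f\in V^p$ and every admissible law of $e$. If $p=1$, no model with $f\ne0$ is identified.*

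### 4.2 Instrumental Variable Interpretation

Suppose that moments exist, and define polynomials $H_a$ by the formal series $e^{sx}/\operatorname E e^{sX_1}=\sum_aH_a(x)s^a/a!$. For $a\ge2$,
$$
\operatorname E\big[H_a(X_1)X_2\big]=\kappa_{a,1}(f_1,f_2).
$$
Thus $H_a(X_1)$ is an instrument for the second indicator. Assumption 2 makes it orthogonal to $e_2$, which is the exclusion restriction. Relevance comes from nonlinearity, since all of these moments vanish when $f_1$ and $f_2$ are linear. Theorem 1 says that these moments and their analogues with $b>1$ generically determine every coefficient.

## 5 Estimation

### 5.1 Notation

Let $z^\top Az$ and $b^\top z$ be the quadratic and linear terms of $f_1$, and put
$$
\mathcal K=(b,Ab,\dots,A^{r-1}b).
$$
Generically $\det\mathcal K\ne0$. A rotation that fixes $f_1$ fixes every column of $\mathcal K$, so it is the identity. By the QR decomposition, exactly one rotation makes $\mathcal K$ upper triangular with a positive diagonal. Equivalently, $b$ is a positive multiple of the first unit vector, and $A$ is tridiagonal with a positive subdiagonal.

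The tuples normalized in this way form an open subset $\Theta$ of a linear space. For $\theta\in\Theta$, let $c(\theta)$ stack the vectors $c_M(f_i,f_j)$ over the edges of the graph.

### 5.2 First Stage

From $n$ observations of $X$, compute the vector $\hat c$ of the corresponding sample cumulants. This requires no estimate of the error distribution.

### 5.3 Second Stage

For a positive definite matrix $\Omega$ and a compact set $\Theta_0\subset\Theta$, let
$$
\hat\theta\in\arg\min_{\theta\in\Theta_0}\big(\hat c-c(\theta)\big)^\top\Omega\big(\hat c-c(\theta)\big).
$$

## 6 Asymptotic Properties

**Theorem 3.** *Let $p\ge2$ and let Assumptions 1–3 hold. Suppose that the observations are i.i.d. and that $\operatorname E|e_j|^{2M}<\infty$ for all $j$. For a generic true value $\theta_0$ in the interior of $\Theta_0$, the Jacobian $J$ of $c$ at $\theta_0$ has full column rank, $\hat\theta$ is consistent, and*
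$$
\sqrt n(\hat\theta-\theta_0)\overset d\to N\big(0,\ (J^\top\Omega J)^{-1}J^\top\Omega\Sigma\Omega J(J^\top\Omega J)^{-1}\big),
$$
*where $\Sigma$ is the asymptotic covariance of $\sqrt n\,\hat c$.*

## 7 Robustness Assessment

Genericity cannot be removed. If all $f_j$ are linear, they can be absorbed in the normal part of the error. Some restriction on the dependence among errors is also necessary, since otherwise $f'=0$ and $e'=X$ always fit.

Small violations of Assumption 2 have a computable effect. If the errors have a vector $\eta$ of mixed cumulants of orders $3$ to $M$, then $\hat c$ converges to $c(\theta_0)+\eta$. By the implicit function theorem, the limit of $\hat\theta$ moves by
$$
(J^\top\Omega J)^{-1}J^\top\Omega\,\eta+O(|\eta|^2).
$$
The smallest singular value of $\Omega^{1/2}J$ therefore measures instrument strength.

## 8 Example

Let $r=1$ and $f_j=\alpha_j(z^2-1)+\beta_jz$ for $j=1,2$, with all four coefficients nonzero. Put $\mu_a=\kappa_{a,1}(f_1,f_2)/a!$. Tilting the law of $Z$ by $e^{sf_1}$ gives
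$$
\mu_a=(2\alpha_1)^{a-2}\big\{4\alpha_1^2\alpha_2+2\alpha_1\beta_1\beta_2+(a-1)\alpha_2\beta_1^2\big\},\qquad a\ge2 .
$$
Hence $\mu_{a+2}=4\alpha_1\mu_{a+1}-4\alpha_1^2\mu_a$, and
$$
\alpha_1=\frac{\mu_2\mu_5-\mu_3\mu_4}{4(\mu_2\mu_4-\mu_3^2)} .
$$
Exchanging the indicators gives $\alpha_2$. Then $\mu_2$ and $\mu_3$ give $\beta_1^2$ and $\beta_1\beta_2$. The model is identified up to $z\mapsto-z$, although the linear one-factor model is not identified by two indicators.

## 9 Discussion

This article shows that two error-prone indicators generically identify a polynomial factor model with normal factors. The count is sharp, and it depends on neither the number of factors nor the degree. Linear reference indicators are therefore not needed for identification.

The result has limits. The integer $M$ comes from the Hilbert basis theorem, and we give no bound on it. High-order cumulants are noisy, so additional indicators will matter for precision. We do not claim that the second-stage minimization is computationally efficient. Competing models are restricted to the given $r$ and $d$. Finally, a confirmatory model with many zero coefficients may lie in the exceptional set and then needs its own analysis.

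## Appendix A Notation and Standard Facts

Let $\mathfrak g$ be the Lie algebra of infinitesimal rotations. It consists of the operators $x\mapsto(\mathsf Lz)\cdot\nabla x$ with $\mathsf L$ antisymmetric. Write $\ell_v(z)=v^\top z$ and $q_0(z)=|z|^2-r$.

Fix a basis $y_1,\dots,y_D$ of $V$ with $y_i=z_i$ for $i\le r$. The letters $W,F,G$ denote elements of $V$ whose coordinates are indeterminates, so that $W(z)=\langle W,y(z)\rangle$. For a polynomial $P$ in $z$, define the formal power series
$$
\operatorname E_W[P]=\frac{\operatorname E[P(Z)e^{W(Z)}]}{\operatorname E[e^{W(Z)}]}=\sum_{n\ge0}\frac{\kappa(P,W^{[n]})}{n!}.
$$
The coefficients of $P$ may themselves be polynomials in the indeterminates.

We use four standard facts.

**(F1) Integration by parts.** For a polynomial vector field $\xi$, put $\delta\xi=z\cdot\xi-\operatorname{div}\xi$. Then $\operatorname E\,\delta\xi(Z)=0$ and $\operatorname E_W[\xi\cdot\nabla W]=\operatorname E_W[\delta\xi]$. In particular, $\operatorname E_W[LW]=0$ for $L\in\mathfrak g$.

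**(F2) Division with degree bounds** (Macaulay, 1916). Let $h$ have degree $d$ over a field of characteristic zero. Suppose that its leading form has no nonzero critical point over the algebraic closure. Then there are finitely many monomials $m_a$ such that every polynomial can be written as
$$
P=\sum_a c_am_a+\xi\cdot\nabla h,\qquad\deg\xi\le\deg P-d+1 .
$$
If the critical points of $h$ are nondegenerate and $P$ vanishes at all of them, one can take all $c_a=0$. Both hypotheses hold for $h=W$ over $\mathbb R(W)$, and $W$ has $(d-1)^r$ critical points.

**(F3) Invariants** (Weyl, 1939). There is a polynomial map $\sigma$ on $V^2$ whose fibers are the equivalence classes. Every rotation-invariant polynomial is a polynomial in $\sigma$.

**(F4) Semialgebraic sets** (Bochnak et al., 1998). Sets defined by first-order formulas over $\mathbb R$ are semialgebraic. Semialgebraic maps obey the fiber dimension formula, admit semialgebraic sections, and are smooth on a dense open set. A nonempty semialgebraic set $S$ satisfies $\dim(\overline S\setminus S)<\dim S$. If $S$ has empty interior, it lies in a proper algebraic subset.

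**Choice of $M$.** The differences $\kappa_{a,b}(f,g)-\kappa_{a,b}(f',g')$ with $a+b\ge3$ generate a finitely generated ideal. So, for large $M$, equality of $c_M$ implies equality of all these cumulants. We also take $M$ so large that the generic rank of the Jacobian of $c_M$ has reached its maximum over $M$.

## Appendix B Proof of Theorem 1 for $d\ge3$

### B.1 Tilted Moments and Critical Points

The *top part* of a polynomial in $(W,z)$ is its homogeneous component of highest degree in $W$. Critical points of $W$ are taken over the algebraic closure of $\mathbb R(W)$.

**Lemma 1.** *Let $P\in\mathbb R[W,z]$. Suppose that $\operatorname E_W[P]=\sum_\lambda c_\lambda(W)e^{\langle W,\lambda\rangle}$, a finite sum over distinct $\lambda\in\mathbb C^D$ with polynomials $c_\lambda$. Then $c_\lambda=0$ for $\lambda\ne0$, and the top part of $P-c_0$ vanishes at every critical point of $W$.*

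*Proof.* Put $P_0=P-c_0$ and $P_\lambda=-c_\lambda$ for $\lambda\ne0$. Then
$$
\sum_\lambda\operatorname E\big[P_\lambda(W,Z)\,e^{\langle W,\,y(Z)+\lambda\rangle}\big]=0 .
$$
We show that the top part of each nonzero $P_\lambda$ vanishes at the critical points. For $\lambda\ne0$ that top part does not depend on $z$, so this forces $c_\lambda=0$. Multiplying by $e^{-\langle W,\lambda\rangle}$ reduces the claim to the term with $\lambda=0$.

Write $P_\lambda=\sum_\beta P_{\lambda\beta}(z)W^\beta$. For a polynomial $\Psi$ on $\mathbb C^D$, apply $\Psi(\partial_W)$ at $W=0$. This gives
$$
\sum_{\lambda,\beta}\operatorname E\big[P_{\lambda\beta}(Z)\,(\partial^\beta\Psi)(y(Z)+\lambda)\big]=0. \tag{3}
$$

The variety $Y=y(\mathbb C^r)$ is irreducible. Because $d\ge2$, it differs from each translate $Y+\lambda$ with $\lambda\ne0$. Hence some polynomial $\omega$ vanishes on the other translates in (3) but not identically on $Y$.

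For $w\in V$, define $\psi(y)=\langle w,y\rangle-w(y_1,\dots,y_r)$. This polynomial vanishes on $Y$. Its gradient at $y(z)$, viewed as an element of $V$, is $w-\ell_{\nabla w(z)}$.

Let $k$ be the degree of $P_0$ in $W$, and let $\bar P_0$ be its top part. In (3), take
$$
\Psi=\omega^m\,q(y_1,\dots,y_r)\,\psi^k,
$$
where $q$ is any polynomial and $m$ exceeds every $|\beta|$. The terms with $\lambda\ne0$ vanish, as do those with $|\beta|<k$. What remains is
$$
k!\,\operatorname E\big[q(Z)\,\omega(y(Z))^m\,\bar P_0(w-\ell_{\nabla w(Z)},Z)\big]=0 .
$$
A polynomial orthogonal to all polynomials is zero. So $\bar P_0(w-\ell_{\nabla w(z)},z)=0$ identically in $(w,z)$. Substituting $w=W$ and a critical point $z$ finishes the proof. ∎

**Lemma 2.** *Let $P\in\mathbb R[W,z]$ be homogeneous in $W$ and of degree $j\le d$ in $z$. If $\operatorname E_W[P]$ is a polynomial, then $P=c+LW$ with $c\in\mathbb R(W)$ and $L\in\mathfrak g\otimes\mathbb R(W)$. If $j<d$, then $L=0$.*

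*Proof.* We use induction on $j$. Let $k$ be the degree of $P$ in $W$, and let $c_0=\operatorname E_W[P]$. Lemma 1 rules out $\deg c_0>k$. It then shows that $P-c$ vanishes at the critical points, where $c$ is the degree-$k$ component of $c_0$. By (F2),
$$
P=c+\xi\cdot\nabla W,\qquad\deg\xi\le j-d+1\le1 .
$$
If $j<d-1$, then $\xi=0$ and we are done.

Otherwise, Cramer's rule lets us choose $\xi$ homogeneous in $W$, with a homogeneous common denominator $\eta(W)$. By (F1), $\operatorname E_W[\eta\,\delta\xi]=\eta(c_0-c)$ is a polynomial. The degree of $\eta\,\delta\xi$ in $z$ is at most $j-d+2$, which is smaller than both $j$ and $d$. By induction, $\delta\xi$ does not depend on $z$. Its Gaussian mean is zero, so $\delta\xi=0$.

Writing $\xi=\mathsf Lz+v$ gives $\delta\xi=z^\top\mathsf Lz+v^\top z-\operatorname{tr}\mathsf L$. Hence $v=0$ and $\mathsf L$ is antisymmetric. If $j<d$, then $\xi$ is constant in $z$, so $\mathsf L=0$. ∎

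Let $\mathcal P$ be the algebra of finite sums $\sum_iu_i(F)v_i(G)$ of formal power series, and let $\mathbb K=\mathbb R(F,G)$.

**Lemma 3.** *Let $P\in\mathbb R[F,G,z]$ be homogeneous in $(F,G)$ and of degree at most $d$ in $z$. If $\operatorname E_{F+G}[P]\in\mathcal P$, then $P=c+L(F+G)$ with $c\in\mathbb K$ and $L\in\mathfrak g\otimes\mathbb K$.*

*Proof.* Put $W=F+G$ and write $P=\sum_\beta F^\beta P_\beta(W,z)$. Each $P_\beta$ is homogeneous in $W$. With $H_\beta=\operatorname E_W[P_\beta]$, the hypothesis reads
$$
\sum_\beta F^\beta H_\beta(F+G)\in\mathcal P .
$$
The operators $\partial_F-\partial_G$ preserve $\mathcal P$ and annihilate functions of $F+G$. Descending induction on $|\beta|$ therefore gives $H_\beta(F+G)\in\mathcal P$ for every $\beta$.

Write $H_\beta(F+G)=\sum_iu_i(F)v_i(G)$. Differentiating at $G=0$ shows that all partial derivatives of $H_\beta$ lie in the span of the $u_i$. The derivations thus act by commuting matrices on a finite-dimensional space containing $H_\beta$. It follows that $H_\beta$ is an exponential polynomial. By Lemma 1 it is a polynomial, so Lemma 2 applies to $P_\beta$. Summing over $\beta$ gives the claim. ∎

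### B.2 The Linearized Equations

For $\theta=(f,g)\in V^2$, write $\operatorname E_\theta[x]=\operatorname E_{sf+tg}[x]$. This is a formal series in $(s,t)$.

**Lemma 4.** *There is a rotation-invariant proper algebraic set $S\subset V^2$ such that the following hold for $\theta=(f,g)\notin S$.*

*(a) For generic $x\in V$, the map $(L,L',L'')\mapsto Lf+L'g+L''x$ is injective on $\mathfrak g^3$.*

*(b) Let $p_0,p_1,p_2\in V$. Suppose that the coefficient of $s^at^b$ in $\operatorname E_\theta[s^2p_0+stp_1+t^2p_2]$ vanishes whenever $a,b\ge2$. Then, for some $L_1,L_2\in\mathfrak g$,*
$$
p_0=L_1f,\qquad p_1=L_1g+L_2f,\qquad p_2=L_2g. \tag{4}
$$

*(c) If all $\kappa_{a,b}$ with $a+b\ge3$ have zero derivative at $\theta$ in the direction $(h,k)$, then $(h,k)=(Lf,Lg)$ for some $L\in\mathfrak g$.*

*Proof.* (a) Up to constants, take $f=\sum_jz_j^d$, $g=\sum_jjz_j^d$ and $x=\sum_jjz_j^2$. For $i\ne j$, the monomials $z_iz_j^{d-1}$, $z_jz_i^{d-1}$ and $z_iz_j$ are distinct. Setting their coefficients to zero gives
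$$
\mathsf L_{ji}+j\mathsf L'_{ji}=0,\qquad\mathsf L_{ji}+i\mathsf L'_{ji}=0,\qquad(j-i)\mathsf L''_{ji}=0 .
$$
So the map is injective at this point. The pairs $(f,g)$ for which no $x$ works form an invariant proper algebraic set.

(b) The hypothesis is a linear system in $(p_0,p_1,p_2)$ whose coefficients are polynomials in $\theta$. By (F1), the triples (4) always solve it. By (a), they form a space of dimension $2\dim\mathfrak g$. It suffices to show that they are the only solutions over $\mathbb K$ at $\theta=(F,G)$. The rank of the system can then drop only on an invariant proper algebraic set.

The system is bihomogeneous in $(F,G)$. Its solutions over $\mathbb K$ are therefore spanned by polynomial solutions in which $p_0,p_1,p_2$ have bidegrees $(i+2,j)$, $(i+1,j+1)$ and $(i,j+2)$.

For such a solution, put $P=p_0+p_1+p_2$. The component of $\operatorname E_{F+G}[P]$ of bidegree $(i+a,j+b)$ is the coefficient of $s^at^b$ in the hypothesis. So every nonzero component has degree at most $i+1$ in $F$ or at most $j+1$ in $G$. Hence $\operatorname E_{F+G}[P]\in\mathcal P$.

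Lemma 3 gives $P=L(F+G)$, where the constant vanishes because both sides have mean zero. Replacing $(F,G)$ by $(sF,tG)$ yields
$$
s^2p_0+stp_1+t^2p_2=(s\tilde L)F+(t\tilde L)G
$$
for some $\tilde L\in\mathfrak g\otimes\mathbb K(s,t)$. By (a), the map $(L,L')\mapsto LF+L'G$ has a left inverse over $\mathbb K$. Thus $s\tilde L$ and $t\tilde L$ are both quadratic forms in $(s,t)$. This forces $\tilde L=sL_1+tL_2$, which is (4).

(c) The coefficient of $s^at^b$ in $\operatorname E_\theta[sh+tk]$ is the derivative of $\kappa_{a,b}/(a!\,b!)$ in the direction $(h,k)$. The hypothesis therefore says that $\operatorname E_\theta[sh+tk]$ belongs to
$$
\mathcal M=\{u(s)+v(t)+\gamma st\}.
$$
Multiply by $s$ and apply (b) to $(h,k,0)$. Then $L_2g=0$, so $L_2=0$ and $(h,k)=(L_1f,L_1g)$. ∎

### B.3 Maps That Preserve Higher Cumulants

**Lemma 5.** *(a) If $x\in V$ and $\kappa(x,y^{[n]})=0$ for all $y\in V$ and $n\ge2$, then $x=0$.*

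*(b) An invertible linear map $T$ on $V$ that preserves all joint cumulants of order at least three is a rotation.*

*Proof.* Define
$$
\tilde x(v)=\operatorname E\,x(Z+v)=\sum_{n\ge1}\kappa(x,\ell_v^{[n]})/n! .
$$
The map $x\mapsto\tilde x$ is injective and fixes linear forms. Let $q$ have degree two, with quadratic term $z^\top Qz$. The Gaussian integral gives
$$
\kappa(q,\ell_v,\ell_w)=2v^\top Qw,\qquad\kappa(q,q,\ell_v,\ell_v)=8|Qv|^2. \tag{5}
$$

(a) Taking $y=\ell_v$ shows that $\tilde x$ is linear, so $x=\ell_w$ for some $w$. By polarization, $0=\kappa(x,x,q_0)=2|w|^2$.

(b) All cumulants of $T\ell_v$ beyond the second vanish, so $T\ell_v$ has normal moments. A polynomial $x$ of degree at least two has $\operatorname Ee^{\epsilon x(Z)^2}=\infty$ for every $\epsilon>0$. Hence $T\ell_v=\ell_{Av}$ for an invertible matrix $A$.

Comparing the cumulants $\kappa(x,\ell_v^{[n]})$ for $n\ge2$ shows that $\widetilde{Tx}(Av)-\tilde x(v)$ is linear in $v$. In particular, $Tq_0$ has degree two, with matrix $A^{-\top}A^{-1}$. The second identity in (5) then gives $|A^{-\top}v|=|v|$, so $A$ is orthogonal.

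After composing $T$ with a rotation, we may assume $A=I$. Then $Tx=x+\ell_{w(x)}$ for a linear map $w$ that vanishes on linear forms. Preservation of $\kappa(x,q_0,\ell_v)$ gives
$$
2w(x)^\top v+\kappa(x,\ell_{w(q_0)},\ell_v)=0 .
$$
Taking $x=q_0$ shows that $w(q_0)=0$. It follows that $w(x)=0$ for all $x$. ∎

### B.4 Global Uniqueness

**Step 1: a smooth competitor.** Let $\rho=2D-\dim\mathfrak g$. By Lemma 4(a), equivalence classes outside $S$ have dimension $\dim\mathfrak g$. Hence $\sigma(V^2\setminus S)$ has dimension $\rho$. The set $\sigma(S)$ is disjoint from it and lies in its closure, so $\dim\sigma(S)<\rho$.

Since $c_M$ factors through $\sigma$, also $\dim c_M(S)<\rho$. By Lemma 4(c), $c_M$ has rank $\rho$ on a dense open set. Therefore $c_M^{-1}(c_M(S))$ has empty interior.

Suppose that Theorem 1 fails. By (F4), the set of pairs that have an inequivalent competitor then has nonempty interior. So there are a convex open set $U\subset V^2\setminus S$ and a smooth map
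$$
\Phi=(f',g'):U\to V^2\setminus S
$$
such that, for every $\theta\in U$, the pair $\theta'=\Phi(\theta)$ is not equivalent to $\theta$ but has the same mixed cumulants of order at least three.

**Step 2: the derivative of $\Phi$.** Fix $x\in V$, and put $(h_1,k_1)=d\Phi(0,x)$ and $(h_2,k_2)=d\Phi(x,0)$. Differentiating the equality of cumulants gives
$$
\operatorname E_{\theta'}[sh_1+tk_1]-t\operatorname E_\theta[x]\in\mathcal M,\qquad
\operatorname E_{\theta'}[sh_2+tk_2]-s\operatorname E_\theta[x]\in\mathcal M .
$$
Multiply the first expression by $s$ and the second by $t$, and subtract. The terms in $\operatorname E_\theta[x]$ cancel, leaving
$$
\operatorname E_{\theta'}\big[s^2h_1+st(k_1-h_2)-t^2k_2\big]\in s\mathcal M+t\mathcal M .
$$
No element of $s\mathcal M+t\mathcal M$ contains a term $s^at^b$ with $a,b\ge2$. Lemma 4(b), applied at $\theta'$, yields
$$
h_1=L_1f',\qquad k_1-h_2=L_1g'+L_2f',\qquad k_2=-L_2g'.
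$$
By Lemma 4(a), $L_1$ and $L_2$ are unique. They are therefore linear in $x$ and smooth in $\theta$. Define
$$
Tx=k_1-L_1g'=h_2+L_2f',\qquad\omega(h,k)=L_1(k)-L_2(h).
$$
Then
$$
d\Phi(h,k)=(Th,Tk)+\big(\omega(h,k)f',\ \omega(h,k)g'\big). \tag{6}
$$

The linear map $T=T(\theta)$ is invertible. Indeed, if $Tx=0$, then $d\Phi(0,x)$ is an infinitesimal rotation and changes no cumulant to first order. Lemma 4(c) at $\theta$ gives $(0,x)=(Lf,Lg)$, so $L=0$ and $x=0$.

**Step 3: $T$ is constant up to rotation.** For a constant direction $X\in V^2$, let $\nabla_X=\partial_X-\omega(X)$ act on $V$-valued functions on $U$. The commutator $[\nabla_X,\nabla_Y]$ is multiplication by a $\mathfrak g$-valued function. Write $\nabla^1_x$ for the direction $(x,0)$ and $\nabla^2_x$ for the direction $(0,x)$. Equation (6) becomes
$$
\nabla^1_xf'=Tx,\qquad\nabla^2_xf'=0,\qquad\nabla^1_xg'=0,\qquad\nabla^2_xg'=Tx .
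$$

The commutator $[\nabla^2_x,\nabla^2_y]$ annihilates $f'$, so it is zero by Lemma 4(a). Likewise, $[\nabla^1_x,\nabla^1_y]$ annihilates $g'$ and is zero. Put $\Lambda(x,y)=[\nabla^2_x,\nabla^1_y]$. Applying it to $f'$ and to $g'$ gives
$$
\nabla^2_x(Ty)=\Lambda(x,y)f',\qquad\nabla^1_y(Tx)=-\Lambda(x,y)g'. \tag{7}
$$
The expression $\nabla^2_x(Ty)=\nabla^2_x\nabla^2_yg'$ is symmetric in $x$ and $y$. Hence $\Lambda$ is a symmetric bilinear map.

Now write $\Lambda_x=\Lambda(x,x)$. By (7) and the product rule,
$$
\Lambda_xTx=[\nabla^2_x,\nabla^1_x]Tx=-\nabla^2_x(\Lambda_xg')-\nabla^1_x(\Lambda_xf')=-2\Lambda_xTx-L'g'-Lf' .
$$
Here $L$ and $L'$ are the values of $\partial_X\Lambda_x-[\omega(X),\Lambda_x]\in\mathfrak g$ at $X=(x,0)$ and $X=(0,x)$. Therefore
$$
Lf'+L'g'+3\Lambda_xTx=0 .
$$
Since $T$ is invertible, Lemma 4(a) at $\theta'$ gives $\Lambda_x=0$ for generic $x$. By continuity and symmetry, $\Lambda=0$.

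All the commutators thus vanish, and (7) shows that $\nabla_X(Ty)=0$ for all $X$ and $y$. By the Frobenius theorem, the equation $\partial_XR=\omega(X)R$ has a rotation-valued solution on the convex set $U$. We have $\partial_X(R^{-1}v)=R^{-1}\nabla_Xv$ for every $V$-valued function $v$. After replacing $\Phi$ by the equivalent competitor $R^{-1}\Phi$, we therefore have $\omega=0$ and $T$ constant. So
$$
\Phi(f,g)=(Tf+f_0,\ Tg+g_0)
$$
for fixed $f_0,g_0\in V$.

**Step 4: conclusion.** For $a+b\ge3$, the polynomial identities
$$
\kappa_{a,b}(Tf+f_0,Tg+g_0)=\kappa_{a,b}(f,g)
$$
hold on $U$, and hence on $V^2$. Taking $a=1$ and $f=0$, Lemma 5(a) gives $f_0=0$. By symmetry, $g_0=0$. Polarization now shows that $T$ preserves all joint cumulants of order at least three. By Lemma 5(b), $T$ is a rotation. Thus $\Phi(\theta)$ is equivalent to $\theta$, a contradiction. ∎

## Appendix C Proof of Theorem 1 for $d=2$

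Write $f=z^\top Az-\operatorname{tr}A+b^\top z$ and $g=z^\top Bz-\operatorname{tr}B+c^\top z$. Define
$$
Q=I-2sA-2tB,\qquad\ell=sb+tc,\qquad\Delta=\det Q,\qquad\nu=\ell^\top\operatorname{adj}(Q)\,\ell .
$$
The cumulant generating function is
$$
K(s,t)=-\tfrac12\log\Delta+\frac{\nu}{2\Delta}-s\operatorname{tr}A-t\operatorname{tr}B .
$$

We assume that $A$ and $B$ are invertible and that $b,Ab,\dots,A^{r-1}b$ are linearly independent. We also assume that the complex projective curve $C=\{\Delta=0\}$, of degree $r$, is smooth and hence irreducible. These conditions are generic (for smoothness, see Dixon, 1902; Beauville, 2000). They imply that $\Delta$ depends on both variables. They also imply $\Delta\nmid\nu$, since $\nu/\Delta$ has poles when $t=0$.

**Step 1: $\Delta$ and $\nu$ are determined.** Let primes denote a competitor. Then $K-K'=u(s)+v(t)+\gamma st$. So the rational function $\partial_s(K-K')$ has no pole along $C$.

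However, $\partial_sK$ has a double pole along $C$, because $\Delta\nmid\nu\,\partial_s\Delta$. Hence $\Delta\mid\Delta'$. Since $\deg\Delta'\le r$ and both polynomials equal one at the origin, $\Delta'=\Delta$.

The absence of a pole now gives $\Delta\mid\nu-\nu'$. The quotient has degree at most one and vanishes to second order at the origin. Thus $\nu=\nu'$.

**Step 2: the matrices are similar.** Homogenize by writing $Q=wI-2sA-2tB$, and define $\mathcal L$ by the exact sequence
$$
0\to\mathcal O_{\mathbb P^2}(-1)^r\xrightarrow{\,Q\,}\mathcal O_{\mathbb P^2}^r\to\mathcal L\to0 .
$$
Since $C$ is smooth, $Q$ has corank one at every point of $C$. Hence $\mathcal L$ is a line bundle on $C$.

On $C$, the bilinear form $\operatorname{adj}(Q)$ is nonzero and annihilates the image of $Q$. It therefore induces an isomorphism $\mathcal L^{\otimes2}\cong\mathcal O_C(r-1)$. The vector $\ell$ defines a section $\tau$ of $\mathcal L(1)$, and this isomorphism sends $\tau^2$ to $\nu$, which is not identically zero on $C$.

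The same construction applies to the competitor. The sections $\tau$ and $\tau'$ have the same divisor, so some isomorphism $\mathcal L\to\mathcal L'$ sends $\tau$ to $\tau'$.

Because $H^1(\mathbb P^2,\mathcal O(k))=0$ for all $k$, we have $H^0(\mathcal L)=\mathbb C^r$. Likewise, $H^0(\mathcal L(1))$ is the space of vectors of linear forms modulo $Q\,\mathbb C^r$. The isomorphism is thus given by an invertible matrix $\Gamma$ satisfying
$$
\Gamma Q=Q'\Gamma_1,\qquad\Gamma\ell-\ell'=Q'v
$$
for a constant matrix $\Gamma_1$ and a constant vector $v$. The coefficients of $w$ give $\Gamma_1=\Gamma$ and $v=0$. Consequently,
$$
\Gamma A=A'\Gamma,\qquad\Gamma B=B'\Gamma,\qquad\Gamma b=b',\qquad\Gamma c=c'.
$$

**Step 3: the similarity is a rotation.** Expanding $\nu/\Delta=\nu'/\Delta'$ at $t=0$ gives $b^\top A^kb=b'^\top A'^kb'$ for all $k\ge0$. So $\Gamma$ maps the real basis $(A^kb)_{k<r}$ to the real vectors $(A'^kb')_{k<r}$, which have the same Gram matrix. Hence $\Gamma$ is real and orthogonal, and $(f',g')=(f,g)\circ\Gamma^\top$. ∎

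## Appendix D Proof of Theorem 2

### D.1 The Polynomials

If $p=1$, take $f'=0$ and $e'=X$.

Let $p\ge2$. By (2) and Theorem 1, each edge $\{i,j\}$ has a rotation carrying $(f_i,f_j)$ to $(f_i',f_j')$. Generically, no nontrivial rotation fixes any $f_j$ (Section 5.1). The rotations of adjacent edges therefore agree. Since the graph is connected, $f'$ is equivalent to $f$.

### D.2 The Error Distribution

The characteristic function of $X$ is the product of those of $f(Z)$ and $e$. By continuity, it suffices to show that the characteristic function of $f(Z)$ is nonzero on a dense set. For $d=2$, the Gaussian integral shows that it never vanishes.

Let $d\ge3$. For generic $f$ and generic $\tau\in\mathbb R^p$, the polynomial $h=\sum_j\tau_jf_j$ satisfies the first hypothesis of (F2). Include $1$ among the monomials $m_a$, and put $\psi_a(s)=\operatorname E[m_a(Z)e^{ish(Z)}]$. Integration by parts gives
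$$
is\operatorname E\big[(\xi\cdot\nabla h)e^{ish}\big]=\operatorname E\big[(\delta\xi)e^{ish}\big].
$$
In the decomposition of a polynomial $P$ given by (F2), $\deg\delta\xi\le\deg P-d+2<\deg P$. By induction on the degree, every $\operatorname E[Pe^{ish}]$ is a combination of the $\psi_a$ with coefficients in $\mathbb C[1/s]$.

Apply this to $P=im_ah$. The vector $(\psi_a)$ then solves a linear differential system with analytic coefficients on $s>0$. So $\operatorname Ee^{ish(Z)}$ is analytic there. It tends to one as $s\downarrow0$, so its zeros in $s>0$ are isolated. This holds for a dense set of directions $\tau$, as required. ∎

## Appendix E Proof of Theorem 3

### E.1 Consistency

The argument of Appendix D.1 uses only the vector $c$. The tuples it excludes can be taken to form a rotation-invariant semialgebraic set with empty interior. Since the normalization of Section 5.1 is unique and continuous, this set also has empty interior in $\Theta$. Thus, for generic $\theta_0\in\Theta$, the equation $c(\theta)=c(\theta_0)$ has no other solution in $\Theta$.

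Cumulants of independent vectors add, so Assumption 2 and the law of large numbers give $\hat c\to c(\theta_0)$ almost surely. The criterion converges uniformly on the compact set $\Theta_0$, and its limit has a unique minimum at $\theta_0$. Hence $\hat\theta\to\theta_0$.

### E.2 Asymptotic Normality

Suppose that the maximal rank of the Jacobian of $c$ were less than $\dim\Theta$. By the constant rank theorem, every point of some open set would lie on a curve along which $c$ is constant. This contradicts generic uniqueness. Since $c$ is polynomial, $J$ has full column rank for generic $\theta_0$.

The moment condition, the central limit theorem and the delta method give $\sqrt n(\hat c-c(\theta_0))\overset d\to N(0,\Sigma)$. Expanding the first-order condition, as usual for minimum distance estimators (Newey & McFadden, 1994), yields
$$
\sqrt n(\hat\theta-\theta_0)=(J^\top\Omega J)^{-1}J^\top\Omega\,\sqrt n\big(\hat c-c(\theta_0)\big)+o_p(1).
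$$
The stated limit follows. ∎
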